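\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}

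\begin{document}
\title{The size of the giant component for arbitrary degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest component of a uniformly random simple graph with
given degrees, without regularity conditions on the degree sequence.
The proportion of vertices in this component satisfies a law of large
numbers precisely when the sum of the degrees different from $2$ tends
to infinity, and we determine this proportion. This answers a question
of Joos, Perarnau, Rautenbach and Reed.

When the giant component is sublinear we find its size up to a factor
$1+\op(1)$, down to the critical window. No assumption is made on
moments, on the maximum degree or on the number of vertices of degree $2$.
In both regimes, vertices of very large degree change the formula of
Molloy and Reed.

The proofs combine an exploration in continuous time with switchings
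and an entropy argument.
\end{abstract}

\maketitle

\section{Introduction}

Molloy and Reed \cite{MR95,MR98} found the threshold for a giant
component in a random graph with prescribed degrees, and the size of
this component, under several technical conditions. Janson and Luczak
\cite{JL} gave a short proof for degrees that converge in distribution,
have bounded second moment, and equal $1$ with positive limiting
probability. With a bounded moment of order $4+\eta$, they also found
the size of the giant component just above the threshold.

Both of their theorems have since been extended. For the first,
Bollob\'as and Riordan \cite{BR} replaced the second moment condition
by convergence of the mean. For the second, Janson, Luczak, Windridge
and House \cite{JLWH} reduced the moment condition to uniform
integrability of the third power. Van der Hofstad, Janson and Luczak
\cite{HJL} reduced it to a bounded second moment, working above the
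critical window of Hatami and Molloy \cite{HM}.

Less is known for general degree sequences. Joos, Perarnau, Rautenbach
and Reed \cite{JPRR} decided when there is a component of linear order.
They asked for its precise size, and proposed extending the finer
results on the phase transition to arbitrary sequences. Recently
Addario-Berry, Reed and Yap \cite{ARY} proved that a linear component is
unique, with strong bounds on the other components. As far as we know,
its size has remained undetermined.

In this paper we find the size of the giant component for arbitrary
degree sequences, in the linear and in the barely supercritical regime.
The answer is not always the one given by the Molloy--Reed equation,
because the exclusion of multiple edges has a first order effect near
vertices of very large degree. In the linear regime the correct formula
involves the saddle point of an explicit function. In the barely
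supercritical regime it involves a single equation in one unknown.

Our method is to expose first all edges at vertices of large degree, and
then to explore the rest of the graph with the exponential clocks of
\cite{JL}. The preliminary removal of large degrees is used in
\cite{JPRR}, and explorations started from many vertices are used in
\cite{JLWH}. A short switching argument shows that the vertices of large
degree lie essentially in one component; see \cite{JPRR,ARYu} for
related statements about degrees near $\sqrt m$ and above, where $m$ is
the number of edges. It then remains to describe the edges exposed at
the start. Near the threshold we do this with the three-edge switching
of McKay and Wormald \cite{MW}, much as in Gao and Ohapkin \cite{GO}.
In the linear regime we use maximum entropy, in the spirit of Barvinok
and Hartigan \cite{BH}, and we transfer exponential bounds from
multigraphs to simple graphs as in \cite{BR}.

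\section{Notation and results}

For each $n$, let $(d_i)_1^n$ be the degree sequence of some simple
graph on $[n]$, and let $G$ be uniformly distributed among all such
graphs. Isolated vertices play no role, so we assume $d_i\ge1$. Put
\[
\ell=2m=\sum_i d_i,\qquad M=\sum_{i:\,d_i\ne2}d_i,\qquad
\Delta=\max_i d_i,\qquad n_k=\#\{i:d_i=k\}.
\]
Let $\cC_1$ and $\cC_2$ be the two components with most edges. (Ordering
by vertices gives the same asymptotics for the numbers of vertices.) We
write $v$, $e$ and $v_k$ for the numbers of vertices, edges and vertices
of degree $k$, and $\vol(S)=\sum_{i\in S}d_i$. Limits are as
$n\to\infty$, and whp means with probability tending to $1$. The letters
$c,C$ denote positive constants that may change from line to line. Since
our results concern convergence in probability, we pass to subsequences
freely.

All our formulas have the same shape. Given numbers $u_j\in[0,1]$,
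positive when $d_j=1$, and $\lambda\ge\sum_jd_ju_j$, let $\zeta$ be the
smallest root in $[0,1]$ of
\begin{equation}\label{zeta}
\sum_j d_ju_j\zeta^{d_j-1}=\lambda\zeta,
\qquad\text{and put}\qquad q_j=u_j\zeta^{d_j}.
\end{equation}
There will be a set $H$ of \emph{hubs}. Informally, $u_j$ is the
probability that $j$ is neither a hub nor adjacent to one, $\lambda/2$
is the number of edges avoiding the hubs, and $q_j$ is the probability
that $j$ is outside the giant component. The Molloy--Reed formula is the
case $u_j=1$, $\lambda=\ell$.

For the linear regime, let $H=\{i:d_i>\ell^{1/5}\}$. For
$x\in(0,\infty)^H$ define
\begin{equation}\label{Z}
Z_k=Z_k(x)=\sum_{S\subseteq H}(k)_{|S|}\prod_{i\in S}x_i,
\end{equation}
where $(k)_a=k(k-1)\cdots(k-a+1)$. Consider the following equations in
$x$ and $\lambda>0$:
\begin{align}
\lambda&=\sum_{j\notin H}d_j\frac{Z_{d_j-1}}{Z_{d_j}},\label{sys1}\\
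d_i&=\sum_{k\in H\setminus\{i\}}\frac{\lambda x_ix_k}{1+\lambda x_ix_k}
+\sum_{j\notin H}x_i\frac{\partial}{\partial x_i}\log Z_{d_j},
\qquad i\in H.\label{sys2}
\end{align}
If $H=\emptyset$, the solution is $\lambda=\ell$, with every $Z_k=1$.

\begin{theorem}\label{T1}
Suppose that $M\ge c\ell$.
\begin{enumerate}
\item If $\ell=O(n)$ and \eqref{sys1}--\eqref{sys2} have a solution,
then it is unique. Put $u_j=1/Z_{d_j}$ for $j\notin H$ and $u_j=0$ for
$j\in H$, and define $\zeta$ and $q_j$ by \eqref{zeta}. Then
\begin{align*}
v(\cC_1)&=\sum_j(1-q_j)+\op(n),\\
v_k(\cC_1)&=\sum_{j:\,d_j=k}(1-q_j)+\op(n),\qquad k\ge1,\\
e(\cC_1)&=m-\tfrac12\lambda\zeta^2+\op(n),
\end{align*}
while $e(\cC_2)=\op(n)$.
\item If $\ell=O(n)$ and there is no solution, or if $\ell/n\to\infty$,
then $v(\cC_1)=n-\op(n)$ and $e(\cC_1)=m-\op(m)$.
\end{enumerate}
\end{theorem}

The second theorem covers the barely supercritical regime, and also
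sequences in which almost all degrees are $2$. Here we take instead
\begin{equation}\label{u}
H=\{i:d_i>\sqrt\ell\},\qquad
u(k)=\prod_{i\in H}\Bigl(1+\frac{kd_i}{\ell}\Bigr)^{-1},\qquad
\lambda=\ell\,u(1)^2,
\end{equation}
with $u_j=u(d_j)$ for $j\notin H$ and $u_j=0$ for $j\in H$. Since
$\ell u(1)\ge\ell-\vol(H)$, we have $\lambda\ge\sum_j d_ju_j$. Define
$\zeta$ and $q_j$ by \eqref{zeta}, and let
\begin{equation}\label{Gamma}
\xi=u(1)\zeta,\qquad
\Gamma(s)=\sum_{i:\,d_i\ne2}\min\{d_is,(d_is)^3\}.
\end{equation}

\begin{theorem}\label{T2}
Let $s=s_n$ satisfy $1-\xi\le s\le1$, $\Gamma(s)\to\infty$ and
$Ms=o(\ell)$. Then
\begin{align*}
v(\cC_1)&=m(1-\xi^2)+\op(\ell s),\\
v_k(\cC_1)&=\sum_{j:\,d_j=k}(1-q_j)+\op(\ell s),\qquad k\ge1,\\
e(\cC_1)&=m(1-\xi^2)+\op(\ell s),
\end{align*}
while $e(\cC_2)=\op(\ell s)$. If $\Delta=o(\ell s)$, the theorem also
holds with $H$ replaced by the empty set throughout.
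\end{theorem}

The main choices are $s=1-\xi$, which gives a relative error $\op(1)$,
and $s=1$, for which $\Gamma(1)=M$. Together the theorems give the
following.

\begin{corollary}\label{C}
Let the degree sequences be arbitrary.
\begin{enumerate}
\item There is a deterministic sequence $a_n$ with
$v(\cC_1)=a_n+\op(n)$ if and only if $M\to\infty$. In this case
$v(\cC_2)=\op(n)$.
\item If $\Gamma(1-\xi)\to\infty$, there is a deterministic sequence
$a_n$ with $v(\cC_1)/a_n\pto1$ and $v(\cC_2)/a_n\pto0$.
\end{enumerate}
In both parts, every subsequence has a further subsequence along which
$a_n$ is given by Theorem~\ref{T1} or Theorem~\ref{T2}.
\end{corollary}

The necessity of $M\to\infty$ is due to \cite{JPRR}, and the uniqueness
of a linear component to \cite{ARY}.

\begin{remark}\label{Rwindow}
We compare $\Gamma(1-\xi)\to\infty$ with the usual condition for lying
above the critical window. Let $\alpha=\sum d_i(d_i-2)>0$ and
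$Q=\sum d_i^3$. In \cite{HJL} it is assumed that the degrees converge in
distribution, $\sum d_i^2=O(n)$, $n_1\ge cn$ and $\alpha=o(n)$. The law
of large numbers is then proved for $\alpha\gg Q^{2/3}$.

Make the same assumptions, and take $H=\emptyset$ and $s=1-\xi$, so that
$s\to0$. Equation \eqref{zeta} reads $\sum d_i(1-\xi^{d_i-2})=0$, which
gives $\alpha\asymp\sum_{d_i\ne2}d_i^2\min(1,d_is)$. If $\Delta s=O(1)$,
it follows that $\Gamma(s)\asymp s^3Q\asymp\alpha^3/Q^2$. If
$\Delta s\to\infty$, then $\Gamma(s)\to\infty$ trivially. So
$\alpha\gg Q^{2/3}$ implies $\Gamma(s)\to\infty$. It then also implies
$\Delta=o(\ell s)$, because $\Gamma(s)=O(ns^2)$. Thus Theorem~\ref{T2}
contains the law of large numbers of \cite{HJL} for $G$, and hence that
of \cite{JL}.

Conversely, suppose that $\alpha=O(Q^{2/3})$ and $\Delta^3=o(Q)$. Then
$\alpha\ge cQ\min(1/\Delta,s)$ gives $s=O(Q^{-1/3})$, so
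$\Gamma(s)=O(1)$. In this case $v(\cC_1)$ is not concentrated
\cite{HJL}. Hence our condition is necessary and sufficient for the
sequences of \cite{HJL} with $\Delta^3=o(Q)$. We do not claim that it is
necessary for every sequence: a single star among isolated edges has
deterministic size.
\end{remark}

\section{Examples}

The first two examples show that the Molloy--Reed formula can fail in
either regime.

\begin{example}
Take $a$ vertices of degree $a$ and $a^2$ vertices of degree $1$, with
$a\to\infty$. With $x_i=X/a$, equations \eqref{sys1}--\eqref{sys2} become
$\lambda=a^2/(1+X)$ and
\[
1=\frac{a-1}{a}\cdot\frac{X^2}{1+X+X^2}+\frac X{1+X}.
\]
So $X$ tends to the real root of $X^3=X+1$. Here $\zeta=1$, and
$v(\cC_1)/n$ tends in probability to $\lim X/(1+X)\approx0.570$. The
Molloy--Reed equation gives $1/2$.
\end{example}

\begin{example}
For even $a\to\infty$, take one vertex of degree $a^3$, $a^2$ vertices of
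degree $a$, and $a^4$ vertices of degree $1$. Theorem~\ref{T2} gives
$v(\cC_1)/a^3\pto b$, where $b\approx1.768$ is the largest root of
$2-b=\frac12e^{1-b}$. The Molloy--Reed equation gives $2-b=e^{-b}$, that
is, $b\approx1.841$.
\end{example}

\begin{example}
Take one vertex of degree $\Delta$, where $n^{1/3}\ll\Delta\ll n$, and
let all other degrees be $1$ or $3$, with $n_1=3n_3+O(1)$.
Theorem~\ref{T2} with $H=\emptyset$ gives
$v(\cC_1)/\sqrt{3n\Delta}\pto1$. In this whole range
$\alpha\asymp Q^{2/3}$.
\end{example}

\begin{example}
Let $n_1=n_3\to\infty$ with $n_1=o(n)$, and let all other degrees be $2$.
Then $\xi=1/3$ and $v(\cC_1)/n\pto8/9$. The two extreme cases, where the
degrees other than $2$ are all $1$ or all at least $3$, are studied in
\cite{F}.
\end{example}

\section{Finding the largest component}

We begin with three estimates that hold for every degree sequence. Let
$\cC(i)$ be the component of the vertex $i$.

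\begin{lemma}\label{Lsw}
Let $B=\{i:d_i>\beta\}$ be non-empty, where $\beta>0$. Let $R=\vol(B)$,
and let $\cB$ be the union of the components meeting $B$.
\begin{enumerate}
\item $\E\bigl(\ell-\vol\cC(i)\bigr)\le2n$ for every vertex $i$.
\item $\E\bigl(\vol\cB-\max_{i\in B}\vol\cC(i)\bigr)\le4\ell/\beta$.
\item For $a,b>0$, the probability that $\vol\cB\le b$ and some
component outside $\cB$ has volume at least $a$ is at most
$4\ell(1+b/a)/(Ra)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given oriented edges $ij$ and $kv$ in different components of $G$,
replace them by $ik$ and $jv$. The result $G'$ is a simple graph with the
same degrees, and each new edge is a bridge once the other is deleted.
The side $D$ of the bridge $ik$ in $G'-jv$ that contains $k$ is the
component of $k$ in $G-kv$. We count such switchings from $G$ and from
$G'$.

(i) For fixed $i$ there are $d_i(\ell-\vol\cC(i))$ switchings from $G$.
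Given $G'$, there are $d_i$ choices of $k$, and at most $2n$ oriented
bridges $jv$ in $G'-ik$.

(ii) Let $Y$ be the variable to be bounded. Count switchings with
$i\in B$ and $D\cap B\ne\emptyset$. Each edge of $\cB$ outside $\cC(i)$
has at least one suitable orientation, so there are at least $RY/2$
switchings from $G$.

Given $G'$, there are $\ell$ choices of $jv$. Take a minimal forest that
connects the vertices of $B$ within each component of $G'-jv$. It must
contain $ik$. All its leaves are in $B$, so the sum of its degrees over
$B$ is at most $2|B|$. Thus $R\E Y/2\le2|B|\ell\le2R\ell/\beta$.

(iii) Suppose that $G$ has the stated property, with a component $\cC$
as described. Count switchings with $i\in B$, $kv$ in $\cC$, and
$\vol D\ge\frac12\vol\cC$. There are at least $Ra/2$ of them.

The union $\cB'$ of the components of $G'$ meeting $B$ lies in
$\cB\cup\cC$, so $\vol\cB'\le2(1+b/a)\vol D$. Given $G'$ and $jv$,
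different choices of $ik$ give disjoint sets $D\subseteq\cB'$, since $D$
avoids $B$ and is attached to $B$ by $ik$ alone. So at most
$2\ell(1+b/a)$ switchings lead to $G'$.
\end{proof}

In the rest of this section and in the next, we fix a scale $s=s_n$ as
follows.

\begin{condition}\label{Cond}
We have $0<s\le1$, $\Gamma:=\Gamma(s)\to\infty$, and
\begin{equation}\label{mom}
\sum_{j:\,d_j\ne2}d_j\min(1,d_js)=O(Ms).
\end{equation}
\end{condition}

Put $\gamma=\Gamma/s=\sum_{d_j\ne2}d_j\min(1,d_js)^2$. Let $K=K_n$ tend
to infinity sufficiently slowly, with $2\le K\le\log\Gamma$. Implicit
constants never depend on $K$. Let
\[
B=\{i:d_i>K/s\},\qquad W=[n]\setminus B,\qquad R=\vol(B),
\]
and define $\cB$ as in Lemma~\ref{Lsw}. The definitions and \eqref{mom}
give
\begin{gather}
R\le\gamma\le M,\qquad Ms^2\le\gamma=O(Ms),\qquad \ell s^2\ge c\Gamma,
\label{b1}\\
\sum_{j\in W}d_j^2=O(\ell+KM),\qquad
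\sum_{j\in W,\,d_j\ne2}d_j^3\le K^2\gamma/s^2.\label{b2}
\end{gather}

Expose all edges meeting $B$. Let $U$ be the set of vertices in $W$ with
no neighbour in $B$, let $\ell'=2e(G[W])$, and define the concave function
\begin{equation}\label{phi}
\phi(t)=\ell'-\sum_{j\in U}d_je^{-(d_j-2)t},\qquad\phi(0)\ge0.
\end{equation}
Given the exposed edges, $G[W]$ is uniform among graphs with the
remaining degrees. It is therefore the configuration multigraph, defined
by a uniform pairing of the $\ell'$ remaining half-edges, conditioned on
being simple. In all applications $\ell'\ge c\ell$ whp.

Mark a uniformly random set of $N=\lceil\gamma\Gamma^{-1/4}\rceil$ of
these half-edges, independently of the pairing. Let $U^*$ be the set of
vertices in $U$ without a mark, and let $\mu=\vol(U\setminus U^*)$.
Initially the vertices of $W\setminus U$ are \emph{awake}, those of
$U\setminus U^*$ are \emph{waiting}, and those of $U^*$ are
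\emph{sleeping}. Give each half-edge an independent Poisson clock of
rate $1$, and repeat the following steps.
\begin{itemize}
\item[C1] If no awake vertex has an unpaired half-edge, the current
\emph{phase} ends. In that case wake a waiting vertex, or stop if there
is none.
\item[C2] Select an unpaired half-edge at an awake vertex.
\item[C3] Wait until the clock of another unpaired half-edge rings. Pair
the two, and wake the vertex of the latter if it is not yet awake.
\end{itemize}
Let $T$ be the time at which we stop; the half-edges left then are paired
uniformly. The first phase, which may be empty, completes the exploration
of $\cB$. Each later phase explores one component.

\section{Analysis of the algorithm}

Let $L(t)$ be the number of unpaired half-edges at time $t\le T$,
including the selected one. Let $A(t)$ be the number of these at vertices
that are not sleeping. Then $A(T)=0$, and $A(t)\le\mu$ whenever a phase
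ends. A vertex $j\in U^*$ is sleeping at time $t\le T$ exactly when
$E_j>t$, where $E_j$ is the first ring of one of its clocks. The $E_j$
are independent and exponential with rates $d_j$.

Define $\phi^*$ by \eqref{phi} with $U^*$ in place of $U$. Then
\begin{equation}\label{phis}
\phi(t)\le\phi^*(t)\le\phi(t)+\mu e^t,\qquad\phi^*(0)\ge N.
\end{equation}
A \emph{weight} is a deterministic function $f$, possibly depending on
$n$, with $0\le f(k)\le k$. We write $f(S)=\sum_{j\in S}f(d_j)$.

\begin{lemma}\label{Lfl}
Suppose that $\ell'\ge c\ell$ whp. Let $t_*=O(s)$ be deterministic and
let $f$ be a weight. Then whp, for the simple graph $G$, we have
$\mu\le\gamma\Gamma^{-1/8}$ and
\begin{align}
\sup_{t\le T\wedge t_*}|e^{2t}A(t)-\phi^*(t)|&\le N/2,\label{flA}\\
\sup_{t\le T\wedge t_*}|L(t)-\ell'e^{-2t}|&\le\ell s\Gamma^{-1/8},
\label{flL}\\
\Bigl|\sum_{j\in U^*}f(d_j)\bigl(\one\{E_j>t_*\}-e^{-d_jt_*}\bigr)\Bigr|
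&\le\ell s\Gamma^{-1/8}.\label{flf}
\end{align}
\end{lemma}

\begin{proof}
By Janson \cite{J}, a configuration multigraph with degrees $r_j$ is
simple with probability bounded away from $0$ if $\sum r_j\to\infty$ and
$\sum r_j^2=O(\sum r_j)$. By \eqref{b2} and a diagonal argument, we may
let $K$ grow so slowly that our multigraph on $W$ is simple with
probability at least $1/\log\Gamma$. It therefore suffices to show that,
for the multigraph, each assertion fails with probability
$O(\Gamma^{-1/10})$.

First, $\E\mu\le(N/\ell')\sum_{j\in U}d_j^2=O(KN)$, so Markov's inequality
gives the bound on $\mu$. Now condition on the marks. The sum in
\eqref{flf} has variance at most
\[
t_*\sum_{j\in W}d_j^3=O(K^2\ell)=O\bigl(K^2(\ell s)^2/\Gamma\bigr),
\]
so Chebyshev's inequality applies.

Until time $T$, the process $L$ jumps by $-2$ at rate $L-1$. Hence
$e^{2t}(L(t)-1)$, stopped at $T$, is a martingale, with variance
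$O(\ell s)$ at time $t_*$. Doob's inequality gives \eqref{flL}.

For \eqref{flA} we remove the contribution of degree $2$. Let $V_2(t)$ be
the number of sleeping vertices of degree $2$, and put
$L^\circ=L-2V_2$. Waking such a vertex leaves $L^\circ$ unchanged, so
$L^\circ$ jumps by $-2$ at rate $L^\circ-1$. Moreover
$L^\circ(0)\le M+R+2N=O(M)$. Thus $e^{2t}(L^\circ(t)-1)$, stopped at $T$,
is a martingale with variance $O(Ms)=O(\gamma/s)$ at time $t_*$. Writing
$\sum'$ for a sum over $j\in U^*$ with $d_j\ne2$, we have
\[
A(t)=L^\circ(t)-\sum\nolimits' d_j\one\{E_j>t\},\qquad
\phi^*(t)=L^\circ(0)-e^{2t}\sum\nolimits' d_je^{-d_jt}.
\]
Let $X_j(t)=\one\{E_j>t\}-e^{-d_jt}$. Then
\[
X_j(t)=-Y_j(t)-d_j\int_0^tX_j(t')\,dt',
\]
where $Y_j(t)=\one\{E_j\le t\}-d_j(t\wedge E_j)$ is a martingale. Both
$X_j(t)$ and $Y_j(t)$ have variance at most $d_jt$. By independence,
Doob's inequality and Cauchy--Schwarz,
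\[
\E\sup_{t\le t_*}\Bigl|\sum\nolimits' d_jX_j(t)\Bigr|^2
\le8t_*\sum\nolimits' d_j^3+2t_*^3\sum\nolimits' d_j^5=O(K^4\gamma/s).
\]
Since $\gamma/s=\gamma^2/\Gamma\le N^2\Gamma^{-1/2}$, this proves
\eqref{flA}.
\end{proof}

\begin{lemma}\label{Lex}
Suppose that $\ell'\ge c\ell$ whp, and let $0\le t=O(s)$ be deterministic.
\begin{enumerate}
\item If $t=0$, or if $\phi(t)\ge c\gamma$ whp, then
$\vol\cC_1\ge\ell-\ell'e^{-2t}-\op(\ell s)$.
\item If $\phi(t)\le-c\gamma$ whp, then for every weight $f$,
\[
f(\cC_1\cup\cC_2)\le f([n])-\sum_{j\in U}f(d_j)e^{-d_jt}+\op(\ell s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\eps>0$. By Lemma~\ref{Lsw}(ii), one component contains all but
$\op(\ell s)$ of the volume of $\cB$. So it suffices to show that whp
either $\cB$ or some single component has volume at least
$\ell-\ell'e^{-2t}-5\eps\ell s$. We always have $\vol\cB\ge\ell-\ell'$,
which settles the case $t\le\eps s$.

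Let $t>\eps s$. By \eqref{phis} and concavity, whp $\phi^*\ge N$ on
$[0,t]$ and $\phi^*\ge c\eps\gamma$ on $[\eps s,t]$. Then \eqref{flA}
shows that $T>t$ and that $A>\mu$ on $[\eps s,t]$. Hence one phase covers
this interval. If it is the first phase, then $\vol\cB\ge\ell-L(t)$, and
\eqref{flL} finishes the proof.

Otherwise $\vol\cB\le\ell-L(\eps s)=O(\ell s)$, and some component $\cC$
outside $\cB$ has
\[
\vol\cC\ge L(\eps s)-L(t)\ge\ell'-\ell'e^{-2t}-3\eps\ell s.
\]
If $R\le\eps\ell s$, then $\ell'\ge\ell-2\eps\ell s$, so $\cC$ is large
enough. If $R>\eps\ell s$, apply Lemma~\ref{Lsw}(iii) with $a=\eps\ell s$
and $b=C\ell s$. Since $\ell s^2\to\infty$, we may assume that
$\vol\cC<\eps\ell s$. Then $\ell'-\ell'e^{-2t}\le4\eps\ell s$, and $\cB$
is large enough.

(ii) By \eqref{phis} and \eqref{flA}, $T<t$ whp, since $A$ cannot be
negative. The explored components thus avoid $\{j\in U^*:E_j>t\}$. By
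\eqref{flf} and $\mu=\op(\ell s)$, their union satisfies the asserted
bound. Given $G$, a component outside $\cB$ of volume at least
$\eps\ell s$ receives no mark with probability at most
$e^{-\eps Ns}\to0$. So whp each of $\cC_1$ and $\cC_2$ is either explored
or has volume less than $\eps\ell s$.
\end{proof}

We next replace $\phi$ by a deterministic function. Given $u_j$ and
$\lambda$ as in \eqref{zeta}, let
\[
F(t)=\lambda-\sum_jd_ju_je^{-(d_j-2)t},\qquad
\tau=\sup\{t\ge0:F(t)\ge0\}.
\]
Then $F$ is concave, $F(0)\ge0$, $\zeta=e^{-\tau}$ and
$\sum_jd_jq_j=\lambda\zeta^2$. We shall use three hypotheses.
\begin{itemize}
\item[(F1)] $\lambda\asymp\ell$ and $\min(\tau,1)=O(s)$.
\item[(F2)] Either $F(0)+\sum_{d_j\ne2}d_ju_j\min(1,d_js)^2\ge c\gamma$,
or $F'(0)\le-c\ell$.
\item[(F3)] If $K\to\infty$ sufficiently slowly, there is a deterministic
$\rho$ with $0\le\rho=O(s)$ such that, for every weight $f$,
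\[
\ell'=\lambda e^{-2\rho}+\op(\gamma),\qquad
f(U)=\sum_{j\in W}f(d_j)u_je^{-d_j\rho}+\op(\gamma).
\]
\end{itemize}

\begin{lemma}\label{Lsign}
Assume \textup{(F2)}, and fix $\eps,C>0$. There is $c>0$ such that
$F(t)\ge c\gamma$ whenever $\eps s\le t\le\min(Cs,\tau-\eps s)$, and
$F(\tau+\eps s)\le-c\gamma$ if $\tau\le Cs$.
\end{lemma}

\begin{proof}
If $F'(0)\le-c\ell$, both claims follow from concavity and
$\gamma=O(\ell s)$. Otherwise, for $b\ge\eps s$,
\begin{equation}\label{mid}
2F(b/2)-F(b)=F(0)+\sum_jd_ju_j\bigl(1-e^{-(d_j-2)b/2}\bigr)^2\ge c\gamma.
\end{equation}
For the first claim take $b=\min(\tau,(C+\eps)s)$. Then $F(b)\ge0$, so
$F(b/2)\ge c\gamma/2$, and concavity on $[0,b]$ gives the result.

For the second claim, suppose first that $\tau\le\eps s$, and take
$b=\tau+\eps s$. Then $F(b/2)\le0$, so $F(b)\le-c\gamma$. If
$\tau>\eps s$, take $b=\tau$. Then $F(\tau/2)\ge c\gamma/2$ and
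$F(\tau)=0$, and concavity again gives the result.
\end{proof}

\begin{lemma}\label{Lmain}
Assume Condition~\ref{Cond} and \textup{(F1)--(F3)}. Then
$\vol\cC_2=\op(\ell s)$ and, for every weight $f$,
\[
f(\cC_1)=\sum_jf(d_j)(1-q_j)+\op(\ell s).
\]
\end{lemma}

\begin{proof}
By (F1) and (F3), $\ell'\ge c\ell$ whp. Fix $\eps>0$ and put
$\Sigma_f(t)=\sum_jf(d_j)u_je^{-d_jt}$. Suppose that $0\le t=O(s)$ and
$t+\rho\ge\eps s$. The vertices of $B$ contribute at most
$Re^{-\eps K}=o(\gamma)$ to $\Sigma_f(t+\rho)$. So (F3), applied to the
weight $f(k)e^{-kt}$, gives
\begin{equation}\label{approx}
\begin{aligned}
\sum_{j\in U}f(d_j)e^{-d_jt}&=\Sigma_f(t+\rho)+\op(\gamma),\\
\phi(t)&=e^{-2\rho}F(t+\rho)+\op(\gamma).
\end{aligned}
\end{equation}

Suppose first that $\tau/s\to\infty$. By (F1), $s\ge c$ and
$\tau\to\infty$, so $\sum d_jq_j=o(\ell)$. For each fixed $t\ge1$,
Lemmas~\ref{Lsign} and~\ref{Lex}(i) give
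$\vol\cC_1\ge\ell(1-e^{-2t})-\op(\ell)$. The result follows.

Now let $\tau=O(s)$. Then $\rho\le\tau+\eps s$ for large $n$, since
otherwise \eqref{approx} and Lemma~\ref{Lsign} would give $\phi(0)<0$ whp.
Apply Lemma~\ref{Lex}(i) with $t=\tau-\rho-\eps s$ if this is at least
$\eps s$, and with $t=0$ otherwise. In both cases
$|t+\rho-\tau|\le2\eps s$. As $\eps$ is arbitrary, we obtain
\begin{equation}\label{low}
\vol\cC_1\ge\ell-\lambda e^{-2\tau}-\op(\ell s)
=\sum_jd_j(1-q_j)-\op(\ell s).
\end{equation}

Next apply Lemma~\ref{Lex}(ii) with $t=\tau-\rho+\eps s$. Since
$F(\tau)=0$ and $F(\tau+\eps s)\le0$,
\[
\Sigma_f(\tau)-\Sigma_f(\tau+\eps s)
\le\sum_jd_ju_j\bigl(e^{-d_j\tau}-e^{-d_j(\tau+\eps s)}\bigr)
\le2\eps s\lambda.
\]
Hence $f(\cC_1\cup\cC_2)\le\sum_jf(d_j)(1-q_j)+\op(\ell s)$. Use this for
the two weights $f(k)$ and $k-f(k)$, and compare with \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

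Suppose first that $\ell/n\to\infty$. By Lemma~\ref{Lsw}(i), we have
$\E(\ell-\vol\cC_1)\le2n$, and
\[
\P(i\notin\cC_1)\le\P(\vol\cC(i)\le\ell/2)\le4n/\ell
\]
for every $i$. This proves the theorem in that case.

From now on $\ell=O(n)$ and $H=\{i:d_i>\ell^{1/5}\}$, so $|H|=o(n)$. Write
$X=\sum_{i\in H}x_i$. The identity $(k)_a=(k-1)_a+a(k-1)_{a-1}$ gives,
for $k\ge1$,
\begin{equation}\label{Zb}
Z_{k-1}\le Z_k\le(1+X)Z_{k-1},\qquad 1+kX\le Z_k\le(1+X)^k.
\end{equation}

A \emph{pattern} $\omega$ consists of a graph on $H$ and, for each
$j\notin H$, a set $S_j\subseteq H$ of neighbours with $|S_j|\le d_j$. We
identify it with its set of edges. It is \emph{exact} if each $i\in H$
has degree $d_i$. A vertex $j\notin H$ is \emph{free} if
$S_j=\emptyset$. Put
\[
r_j=d_j-|S_j|,\qquad\Lambda(\omega)=\sum_{j\notin H}r_j,\qquad
w(\omega)=\sum_{j\notin H}\log(d_j)_{|S_j|}.
\]
The edges of $G$ meeting $H$ form an exact pattern. It equals $\omega$
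with probability $\cW(\omega)/\cN$, where
\[
\cW(\omega)=e^{w(\omega)}(\Lambda(\omega)-1)!!\,p(\omega),\qquad
\cN=\sum_{\omega\text{ exact}}\cW(\omega),
\]
and $p(\omega)$ is the probability that the configuration multigraph with
degrees $r_j$ is simple.

McKay \cite{M} proved that if $\max r_j^4=o(\Lambda)$, then
$p=\exp(-b-b^2+o(1))$ with $b=\sum r_j(r_j-1)/(2\Lambda)$. Hence
\begin{equation}\label{mckay}
p(\omega)\ge\exp\bigl(-O(n^{2/5})\bigr)
\qquad\text{if }\Lambda(\omega)\ge cn.
\end{equation}
Also $(a-1)!!\asymp e^{g(a)}$ for even $a\ge0$, where
\[
g(a)=\tfrac a2\log(a/e)=\sup_{y>0}\bigl(a\log y-y^2/2\bigr).
\]

For $z\in(0,\infty)^H$ and $y>0$, let $P_k=y^kZ_k(z/y)$ and
\[
\Phi(z,y)=\sum_{\{i,k\}\subseteq H}\log(1+z_iz_k)
+\sum_{j\notin H}\log P_{d_j}-\sum_{i\in H}d_i\log z_i-\frac{y^2}2 .
\]
Expanding the products, we see that
\begin{equation}\label{Q}
Q_{z,y}(\omega)=e^{w(\omega)-\Phi(z,y)-y^2/2}\,y^{\Lambda(\omega)}
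\prod_{i\in H}z_i^{\deg_\omega(i)-d_i}
\end{equation}
is a probability measure on patterns. It is a \emph{product measure},
meaning that the edges within $H$ and the sets $S_j$ are all independent.
Under it, $j$ is free with probability $1/Z_{d_j}(z/y)$. For an exact
$\omega$ with $\Lambda(\omega)=a$,
\begin{equation}\label{up}
\cW(\omega)\le C\exp\bigl(\Phi(z,y)+g(a)-a\log y+y^2/2\bigr)
Q_{z,y}(\omega).
\end{equation}
The last three terms in the exponent cancel when $y=\sqrt a$.

With expectations taken under $Q_{z,y}$, differentiation gives
\[
z_i\,\partial\Phi/\partial z_i=\E\deg(i)-d_i,\qquad
y\,\partial\Phi/\partial y=\E\Lambda-y^2,
\]
and $\E r_j=d_jZ_{d_j-1}/Z_{d_j}$, evaluated at $z/y$. So the critical
points of $\Phi$ correspond to the solutions of
\eqref{sys1}--\eqref{sys2}, by $x=z/y$ and $\lambda=y^2$.

\begin{lemma}\label{Lsaddle}
The function $\Phi$ is strictly convex in $(\log z_i)_{i\in H}$, and
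$\partial^2\Phi/\partial y^2\le-1$. It has at most one critical point.
\end{lemma}

\begin{proof}
The Hessian in $\log z$ is the covariance matrix of the degree vector on
$H$. It is positive definite, since the zero vector and every unit vector
have positive probability.

Next, $P_k=\prod_{i\in H}(1+z_i\,\partial/\partial y)\,y^k$. By Rolle's
theorem applied to $e^{y/z_i}P(y)$, each factor preserves the property
that a polynomial $P$ has only real roots. So $P_k$ has only real roots,
none of them positive, and $\log P_k$ is concave for $y>0$.

Finally, two critical points satisfy
\[
\Phi(z,y)\le\Phi(z',y)\le\Phi(z',y')\le\Phi(z,y')\le\Phi(z,y),
\]
and strictness forces them to coincide.
\end{proof}

For a measure $Q$ on patterns, with Shannon entropy $\Ent(Q)$, let
\[
\cF(Q)=\Ent(Q)+\E_Qw+g(\E_Q\Lambda).
\]
Call $Q$ \emph{balanced} if $\E_Q\deg(i)=d_i$ for all $i\in H$. By
\eqref{Q} and the formula for $g$,
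\begin{equation}\label{FPhi}
\cF(Q_{z,y})\ge\Phi(z,y)\qquad\text{if $Q_{z,y}$ is balanced.}
\end{equation}

\begin{lemma}\label{Llow}
Let $Q$ be a balanced product measure under which the expected number of
free vertices is at least $cn$. Then $\log\cN\ge\cF(Q)-o(n)$.
\end{lemma}

\begin{proof}
Sample $\omega$ from $Q$, and let $D=\sum_{i\in H}|\deg_\omega(i)-d_i|$.
Each degree is a sum of independent indicators, so
$\E D\le\sum_{i\in H}\sqrt{d_i}\le\ell^{9/10}$. Hence, with probability
$1-O(n^{-1/20})$, we have $D\le n^{19/20}$ and at least $cn/2$ free
vertices.

On this event we repair $\omega$. First delete at most $D$ edges so that
$\deg(i)\le d_i$ for all $i\in H$. The total deficit is then at most $D$,
and we fill it by edges to distinct free vertices. This gives an exact
pattern $\omega'$ with at least $cn/4$ free vertices. Off the event, let
$\omega'$ be one fixed pattern of this kind.

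Since $|\omega|+|\omega'|\le2\ell+D$, the symmetric difference of
$\omega$ and $\omega'$ has expected size $O(n^{19/20})$. Its entropy is
therefore $O(n^{19/20}\log n)$, and $\Ent(\omega')\ge\Ent(Q)-o(n)$.
Changing one edge changes $w+g(\Lambda)$ by $O(\log n)$. So
\eqref{mckay} and the convexity of $g$ give
\[
\E\log\cW(\omega')\ge\E_Qw+g(\E_Q\Lambda)-o(n).
\]
Finally, $\log\cN\ge\Ent(\omega')+\E\log\cW(\omega')$ by Jensen's
inequality.
\end{proof}

\begin{lemma}\label{Lnondeg}
Let $\eps>0$ be fixed, and let $\cE$ be the set of patterns with at least
$\eps n$ free vertices. Suppose that the pattern of $G$ lies in $\cE$
with probability at least $\eps$. Then, for large $n$,
\eqref{sys1}--\eqref{sys2} have a solution, and $X=O(1)$.
\end{lemma}

\begin{proof}
There is an exact pattern with a free vertex, and we may join that vertex
to any $i\in H$. So the vectors $(\deg_\omega(i)-d_i)_{i\in H}$ include
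all unit vectors, and also $-(d_i)_{i\in H}$. Their convex hull has $0$
in its interior. By \eqref{Q}, $\Phi(\cdot,y)$ therefore attains its
minimum for each $y>0$. By Lemma~\ref{Lsaddle} and the implicit function
theorem, the minimizer is unique and smooth in $y$.

The minimum value tends to $-\infty$ as $y\to\infty$. Let $y$ maximize it
over $[1,\infty)$, and let $z$ be the corresponding minimizer. Then
$Q=Q_{z,y}$ is balanced, and $\partial\Phi/\partial y\le0$ at $(z,y)$,
with equality if $y>1$. In particular $\Phi(z,y')\le\Phi(z,y)$ for all
$y'\ge1$.

Let $\pi$ be the law of the pattern of $G$ conditioned on $\cE$, and let
$\bar\pi$ be the product measure with the same marginals. Note that
$g(a)=\frac a2\log n+O(n)$ for $0\le a\le\ell$. By subadditivity of
entropy,
\[
\log(\eps\cN)\le\log\sum_{\omega\in\cE\text{ exact}}\cW(\omega)
=\Ent(\pi)+\E_\pi\log\cW\le\cF(\bar\pi)+O(n).
\]
Let $Q'$ be the product measure whose marginals are the averages of those
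of $Q$ and $\bar\pi$. Lemma~\ref{Llow} applies to $Q'$. By concavity of
entropy and \eqref{FPhi},
\[
\log\cN\ge\tfrac12\cF(Q)+\tfrac12\cF(\bar\pi)-O(n)
\ge\tfrac12\Phi(z,y)+\tfrac12\log\cN-O(n).
\]
Thus $\log\cN\ge\Phi(z,y)-O(n)$.

Write $|z|=\sum z_i$. For $1\le a\le\ell$, each vertex outside $H$ is
free under $Q_{z,\sqrt a}$ with probability at most
$(1+|z|/\sqrt\ell)^{-1}$. Applying \eqref{up} at $(z,\sqrt a)$ and
summing over $a$, we get
\[
\eps\le e^{O(n)}\,2^n\bigl(1+|z|/\sqrt\ell\bigr)^{-\eps n}.
\]
Hence $|z|=O(\sqrt n)$. By \eqref{Zb},
$y^2\ge\E_Q\Lambda\ge\frac n2\cdot y/(y+|z|)$, so $y\ge c\sqrt n$.
Therefore $y>1$, the point $(z,y)$ is critical, and $X=|z|/y=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $\ell=O(n)$]
Uniqueness is part of Lemma~\ref{Lsaddle}.

Suppose first that there is no solution, or that the solution has
$X\to\infty$. By Lemma~\ref{Lnondeg}, $G$ has $\op(n)$ free vertices.
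Apply Lemma~\ref{Lsw}(ii) with $\beta\to\infty$ slowly. Every vertex
outside $\cB$ is free and has degree at most $\beta$, so
$\vol\cC_1=\ell-\op(n)$. This proves (ii). It also proves (i) when
$X\to\infty$, since then $\sum d_jq_j\le n/X$ by \eqref{Zb}.

It remains to treat a solution with $X=O(1)$. We apply Lemma~\ref{Lmain}
with $s=1$, so that $\gamma=\Gamma=M\asymp n$. Condition~\ref{Cond} is
immediate, and (F1) follows from \eqref{sys1} and \eqref{Zb}.

The first expression in (F2) equals $\lambda-2n_2/Z_2$, which is at least
\[
\frac{M-\vol(H)}{1+X}+\frac{2n_2X}{(1+X)^2}.
\]
This is at least $cn$ if $\vol(H)\le M/2$. Since
$\partial Z_k/\partial x_i\le kZ_k$, equation \eqref{sys2} gives
\begin{equation}\label{volH}
\vol(H)\le\ell X(1+X).
\end{equation}
So if $\vol(H)>M/2$, then $X\ge c$, and the expression is at least
$c(\ell-\vol(H))\ge cn$. This proves (F2).

To prove (F3), let $(z,y)$ be the critical point and put $Q=Q_{z,y}$. At
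least half of the vertices have degree at most $2\ell/n$. By \eqref{Zb},
Lemma~\ref{Llow} applies to $Q$, so $\log\cN\ge\Phi(z,y)-o(n)$. Use
\eqref{up} at $(z,\sqrt a)$, by a limit if $a=0$. With
Lemma~\ref{Lsaddle}, this shows that the pattern of $G$ satisfies
\[
\P(\Lambda=a)\le\exp\bigl(o(n)-\tfrac12(\sqrt a-y)^2\bigr).
\]
Hence $\Lambda=\lambda+\op(n)$. When $\Lambda(\omega)=\lambda+o(n)$,
\eqref{up} at $(z,y)$ gives $\cW(\omega)/\cN\le e^{o(n)}Q(\omega)$. So
any event of $Q$-probability at most $e^{-cn}$ has probability $o(1)$ for
the pattern of $G$.

Fix $K\ge2\ell/n$ for the moment, and put
\[
\sigma=\frac1\lambda\sum_{j\in W}d_j\frac{Z_{d_j-1}}{Z_{d_j}}.
\]
By \eqref{Zb}, $c\le\sigma\le1$, uniformly in $K$. Hoeffding's inequality
under $Q$ now shows that, in $G$, we have
$\sum_{j\in W}r_j=\sigma\lambda+\op(n)$, and there are $n_k/Z_k+\op(n)$
free vertices of each degree $k\le K$.

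Condition on such a pattern, and pair the remaining half-edges uniformly.
A free vertex of $W$ lies in $U$ exactly when all its half-edges are
paired into $W$. Hence
\[
\E\ell'=\lambda\sigma^2+o(n),\qquad
\E\#\{j\in U:d_j=k\}=n_k\sigma^k/Z_k+o(n).
\]
Both variables change by at most $4$ when two pairs are switched. By the
Azuma--Hoeffding inequality for pairings (see \cite[Section 2]{BR}),
they deviate from their means by $\eps n$ with probability at most
$2e^{-c\eps^2n}$. By \eqref{mckay}, these deviations remain unlikely
after conditioning on simplicity. Letting $K\to\infty$ slowly, we obtain
(F3) with $\rho=-\log\sigma$.

Lemma~\ref{Lmain}, with the weights $1$, $\one_{\{k\}}$ and the degree,
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We treat both choices of $H$ together. Put $x_i=d_i/\ell$,
$h=\sum_{i\in H}x_i$ and $\theta=Ms/\ell\to0$. For $k\ge1$ and $t\ge0$,
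\begin{equation}\label{ub}
e^{-k(t+h)}\le u(k)e^{-kt}\le\frac1{1+k(t+h)}.
\end{equation}
Taking $k=1$ and $t=\tau$ gives $\min(\tau+h,1)\le2(1-\xi)\le2s$. Also
$h\le M/\ell$, so $h^2\le2\theta\to0$. In particular (F1) holds.

\begin{lemma}
Condition~\ref{Cond} and \textup{(F2)} hold.
\end{lemma}

\begin{proof}
The bound \eqref{mom} is trivial unless $s$ is small. In that case put
$t=\tau+s$, $\sigma=t+h\in[s,3s]$ and $p=u(1)e^{-t}$. The inequality
$F(t)\le0$ says that $\ell p^2\le\sum d_ju_je^{-d_jt}$. Since
$u(2)-u(1)^2\le h^2$, it follows that
\[
\sum_{d_j\ge3}d_j\bigl(p^2-u_je^{-d_jt}\bigr)
\le n_1(p-p^2)+2n_2h^2\le3Ms+h\vol(H).
\]
A vertex $j\in H$ contributes at least $d_j/2$ to the left side, which
absorbs the term $h\vol(H)$. For the other vertices with $d_j\ge3$,
\eqref{ub} gives
\[
p^2-u_je^{-d_jt}\ge\frac{d_j\sigma}{1+d_j\sigma}-2\sigma
\ge c\min(1,d_js).
\]
The vertices of degree $1$ contribute at most $Ms$ to \eqref{mom}. This
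proves \eqref{mom}.

For (F2), let $\sum'$ denote a sum over $j\notin H$ with $d_j\ge2$. From
$\ell u(1)\ge\ell-\vol(H)$ we get $F(0)\ge\sum'd_j(u(1)-u_j)$. For
$k\ge2$ we have $u(1)/u(k)\ge1+kh/4$ and $1-u(k)\le\min(1,kh)$. As
$u(1)\to1$, this gives
\begin{equation}\label{F0}
h\sum\nolimits' d_j^2u_j\le4F(0),\qquad
\sum\nolimits' d_j(1-u_j)\le10F(0).
\end{equation}
Consequently
\[
\gamma\le\vol(H)+10F(0)+2\sum_{d_j\ne2}d_ju_j\min(1,d_js)^2 .
\]
So the first alternative in (F2) holds if $F(0)\ge\vol(H)/100$.
Otherwise \eqref{F0} gives $\sum'd_j^2u_j\le\ell/25$ and
$\sum'd_j\le\ell/25+o(\ell)$. Then $n_1\ge0.9\ell$, and
$F'(0)=\sum d_j(d_j-2)u_j\le-\ell/2$.
\end{proof}

\begin{lemma}
Hypothesis \textup{(F3)} holds, with $\rho=R/\ell-h$.
\end{lemma}

\begin{proof}
By \eqref{b1}, $H\subseteq B$. We may assume $B\ne\emptyset$, since
otherwise (F3) is trivial. Put
\[
r=R/\ell,\qquad\kappa=\max_{i\notin H}d_i/(\ell s),\qquad
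\nu=\sum_{j\in W}d_j^2/\ell,\qquad\delta=\sqrt{K\theta}+s/K+K\kappa .
\]
Then $r=O(\theta)$, and so $r=O(s)$. For either choice of $H$ we have
$\kappa\to0$. Also $\frac12\le\nu=O(1+KM/\ell)$, so
$(s/K)\nu^2=O(1/K+K\theta)$. We may therefore let $K$ grow so slowly that
$\delta\nu^2\to0$.

By Cauchy--Schwarz and $\Delta\le R$, every closed neighbourhood $N[v]$,
in every graph with our degrees, satisfies
\begin{equation}\label{J}
\vol(B\cup N[v])\le R+\sqrt{(R+1)\nu\ell}=O(\delta\ell).
\end{equation}

We first estimate $\ell'$. An edge $ik$ can be switched with any oriented
edge $ab$ such that $a\notin N[i]$ and $b\notin N[k]$, giving $ia$ and
$kb$. There are at least $\ell/2$ such switchings, and at most $d_id_k$
reverse switchings. Hence $\P(ik\in G)\le2d_id_k/\ell$, and
$\E e(G[B])\le rR=o(\gamma)$. Thus
\[
\ell'=\ell-2R+2e(G[B])=\ell-2R+\op(\gamma),
\]
while $\lambda e^{-2\rho}=\ell e^{-2r+O(r^2)}=\ell-2R+o(\gamma)$.

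We turn to $U$. Fix distinct $j,j'\in W$, and fix a possible value for
the set of neighbours of $j'$ in $B$. Among the graphs with this value,
let $\cG(S)$ be the class of those in which the set of neighbours of $j$
in $B$ is $S$. We claim that, for $i\in B\setminus S$,
\begin{equation}\label{ratio}
|\cG(S\cup\{i\})|=(1+O(\delta))\,(d_j-|S|)\,x_i\,|\cG(S)|.
\end{equation}
Consider switchings that replace edges $ia$, $jb$, $a'b'$ by non-edges
$ij$, $aa'$, $bb'$, where $a\ne j'$, $b\in W$ and
$a',b'\in W\setminus\{j,j'\}$, and the six pairs are distinct and are not
loops. They lead from $\cG(S)$ to $\cG(S\cup\{i\})$.

In a graph of $\cG(S)$ there are $d_j-|S|$ choices of $b$, and $d_i$ or
$d_i-1$ choices of $a$. We may then use any oriented edge $a'b'$ within
$W\setminus\{j,j'\}$ with $a'\notin N[a]$ and $b'\notin N[b]$. By
\eqref{J} there are $(1+O(\delta))\ell$ of these.

In a graph of $\cG(S\cup\{i\})$ we choose oriented edges $aa'$ and $bb'$
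subject to the stated restrictions, with $a\notin N[i]$, $b\notin N[j]$
and $b'\notin N[a']$. By \eqref{J} there are $(1+O(\delta))\ell^2$
choices. Since $1/d_i\le s/K\le\delta$, this proves \eqref{ratio}.

Let $Z_k$ now denote the polynomial \eqref{Z} with $B$ in place of $H$.
Iterating \eqref{ratio} and summing over $S$, we find that the
conditional probability of $j\in U$ lies between
$1/Z_{d_j}((1+C\delta)x)$ and $1/Z_{d_j}((1-C\delta)x)$.

Put $\Pi_k(x)=\prod_{i\in B}(1+kx_i)$. The inequality
$0\le k^a-(k)_a\le\binom a2k^{a-1}$ gives
\[
0\le\Pi_k(x)-Z_k(x)\le\tfrac12k\Bigl(\sum_{i\in B}x_i\Bigr)^2\Pi_k(x).
\]
For $k\le K/s$ we have $kr^2=O(Kr)=o(1)$, and $kx_i\le K\kappa$ for
$i\in B\setminus H$. Therefore
\[
\frac1{Z_k((1\pm C\delta)x)}=\frac1{\Pi_k(x)}+O(\delta kr)
=u(k)e^{-k\rho}+O(\delta kr).
\]
So, conditionally on the neighbours of $j'$ in $B$, and hence also
unconditionally,
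\[
\P(j\notin U)=1-u_je^{-d_j\rho}+O(\delta d_jr)=O(d_jr).
\]

It follows that $\E f(U)$ differs from
$\sum_{j\in W}f(d_j)u_je^{-d_j\rho}$ by $O(\delta\nu R)=o(\gamma)$. It
also follows that the events $j\in U$ and $j'\in U$ have covariance
$O(\delta d_jd_{j'}r^2)$. Hence
\[
\operatorname{Var}f(U)
=O\Bigl(r\sum_{j\in W}d_j^3+\delta\nu^2R^2\Bigr)
=O\bigl(K\nu\gamma^2/\Gamma+\delta\nu^2\gamma^2\bigr)=o(\gamma^2).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma~\ref{Lmain} applies, and
$\sum d_jq_j=\lambda\zeta^2=\ell\xi^2$. It only remains to check that
$\sum_j(1-q_j)=m(1-\xi^2)+o(\ell s)$. Along a subsequence, either
$M=o(\ell)$ or $s\to0$. Put $\sigma=\tau+h$, and recall that $d_js\ge1$
for $j\in H$.

If $M=o(\ell)$, we use $1-q_j\le\min(1,2d_js)$, which follows from
\eqref{ub}. By \eqref{mom},
\[
m(1-\xi^2)-\sum_j(1-q_j)=\tfrac12\sum_j(d_j-2)(1-q_j)=O(Ms)=o(\ell s).
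\]
If $s\to0$, then \eqref{ub} gives
$1-q_j=d_j\sigma+O(d_js\min(1,d_js))$ for all $j$, and
$1-\xi=\sigma+O(s^2)$. By \eqref{mom}, both $\sum_j(1-q_j)$ and
$m(1-\xi^2)$ equal $\ell\sigma+O(\ell s^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We may take $a_n$ to be a median of $v(\cC_1)$ and argue along
subsequences.

(i) Let $M\to\infty$. If $M\ge c\ell$, use Theorem~\ref{T1}. If
$M=o(\ell)$, then $\ell\sim2n$, and we use Theorem~\ref{T2} with $s=1$.

Conversely, if $M$ is bounded, then for every $0<b<1/8$ the probability
that some component has at least $bn$ vertices is bounded away from $0$
and $1$ \cite[Theorem 6]{JPRR}. Two different values of $b$ rule out
concentration.

(ii) If $M(1-\xi)=o(\ell)$, use Theorem~\ref{T2} with $s=1-\xi$.
Otherwise we may assume $M\ge c\ell$ and $1-\xi\ge c$. We must show that
the value given by Theorem~\ref{T1}(i) is at least $cn$.

Suppose that it is $o(n)$. Since $q_j\le\zeta/(1+X)$ in that theorem, we
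have $X\to0$ and $\zeta\to1$ there. By \eqref{volH}, the hubs of either
theorem have volume $o(n)$, so $h\to0$. Fix $t>0$. Since
$k^2e^{-kt}$ is bounded in $k$, the functions $F$ of both theorems
satisfy
\[
F(t)=\ell-\sum_jd_je^{-(d_j-2)t}+o(n).
\]
By Lemma~\ref{Lsign}, the function of Theorem~\ref{T1} has $F(t)\le-cn$.
So that of Theorem~\ref{T2} is also negative at $t$ for large $n$. As
$t$ is arbitrary, $\xi\to1$, which is a contradiction.
\end{proof}

\section{Further questions}

We have not described the distribution of $v(\cC_1)$ when
$\Gamma(1-\xi)$ is bounded. It seems likely that, if
$\sum d_i(d_i-2)\ge0$, concentration then occurs only when a single
vertex dominates $\sum_{d_i\ne2}d_i^3$. The part of this statement
recalled in Remark~\ref{Rwindow} is due to \cite{HJL}; we have not proved
the general case.

It would also be interesting to find the fluctuations of $v(\cC_1)$, and
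the order of $v(\cC_2)$, throughout the range of Theorem~\ref{T2}. For
bounded degrees this was done by Riordan \cite{R}. For arbitrary degrees
in the linear regime, bounds on $v(\cC_2)$ are given in \cite{ARY}.

\end{document}
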